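\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[The K\"uhnel inequality in high dimensions]{The K\"uhnel inequality on embeddings \\ is far from sharp in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K\"uhnel inequality generalizes the Heawood inequality. It bounds from below the $k$-th mod~$2$ Betti number $\beta$ of a $2k$-manifold containing the $k$-skeleton of the $n$-simplex. We find a further obstruction: \emph{for $k\ne1,2,4,8$ and $n\ge2k+3$ we have $\beta\ge n-2k-1-2q$, where $q$ is the largest power of two dividing an integer in $(k,k+\beta/2]$}. For $n=3k+3$ the K\"uhnel inequality gives $\beta\ge2$, while our bound grows linearly in $k$ for most $k$. We also prove that for even $k$ the skeleton embeds into $S^k\times S^k$ exactly when $n\le2k+3$, although the K\"uhnel inequality allows $n=3k+3$. The main proof applies Steenrod squares to the deleted product of the whole simplex.
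\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intr}

\subsection*{Main results}

The complete graph on $n+1\ge3$ vertices can be drawn without crossings on the orientable surface of genus $g$ exactly when
\[
12g\ge(n-2)(n-3).
\]
The necessity is due to Heawood, and the sufficiency to Ringel and Youngs \cite{RY68}. Write
\begin{itemize}
\item $\Delta_n^k$ for the $k$-skeleton of the simplex with $n+1$ vertices;
\item $\beta_k(M)$ for $\dim H_k(M;\Z_2)$;
\item $\lambda(m)$ for the largest power of two dividing a positive integer $m$;
\item $q(k,g)$ for the largest of $\lambda(k+1),\ldots,\lambda(k+g)$.
\end{itemize}
The \emph{K\"uhnel inequality}, conjectured in \cite[Conjecture B]{Ku94} and now a theorem, says that if $\Delta_n^k$ embeds into a $2k$-manifold $M$, then
\begin{equation}\label{e:K}\tag{K}
\binom{2k+1}{k+1}\beta_k(M)\ge\binom{n-k-1}{k+1}.
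\end{equation}
We improve \eqref{e:K} by a factor which is unbounded as the dimension grows. So the higher-dimensional analogue of the Ringel--Youngs theorem is false, even up to a constant factor independent of $k$.

\smallskip
\emph{Notation and conventions.}
Throughout, $k\ge1$. The manifold $M$ is a compact topological manifold, possibly with boundary, and embeddings are topological. Coefficients are in $\Z_2$ unless stated otherwise. The mod~$2$ intersection form on $H_k(M)$ is denoted by $\cap_M$. A bilinear form $B$ is \emph{alternating} if $B(x,x)=0$ for all $x$. For example, $\cap_M$ is alternating when $M$ is a connected sum of copies of $S^k\times S^k$. Versions for almost embeddings and $\Z_2$-embeddings are given in Remark~\ref{r:weak}.

\begin{theorem}[Skeleton]\label{t:skel}
Suppose that $n\ge2k+3$ and $\Delta_n^k$ embeds into a $2k$-manifold $M$. Suppose also that $k\notin\{1,2,4,8\}$ or that $\cap_M$ is alternating. Then $g:=\lfloor\beta_k(M)/2\rfloor$ is positive, and
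\[
\beta_k(M)\ge n-2k-1-2q(k,g).
\]
\end{theorem}

For $n=3k+3$ the inequality \eqref{e:K} reads $\beta_k(M)\ge2$, and for $2k+3\le n<3k+3$ it gives less. This should be compared with the following consequences of Theorem~\ref{t:skel}.

\begin{theorem}[Gap; proved in \S\ref{s:rem}]\label{t:gap}
Let $M$ be a $2k$-manifold.

\textup{(a)} If $k\ge16$ is a power of two, $2k+3\le n\le6k+1$, and $\Delta_n^k$ embeds into $M$, then
\[
\beta_k(M)\ge\frac{n-2k-1}{2}.
\]

\textup{(b)} Let $0<\varepsilon<1$ and $j\ge4$. For all but at most $\varepsilon2^j$ of the $2^j$ integers $k\in[2^j,2^{j+1})$ the following holds: if $\Delta_{3k+3}^k$ embeds into $M$, then $\beta_k(M)\ge\varepsilon k/2$.
\end{theorem}

For the product of two spheres of the same even dimension we obtain the exact answer.

\begin{theorem}[Product; proved in \S\ref{s:prod}]\label{t:prod}
\textup{(a)} For even $k$ the complex $\Delta_n^k$ embeds into $S^k\times S^k$ if and only if $n\le2k+3$.

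\textup{(b)} If $\Delta_{3k+3}^k$ embeds into $S^k\times S^k$, then $k+1$ is a power of two.
\end{theorem}

Embeddings as in (b) exist for $k=1$ and $k=3$. They come from the $7$-vertex torus and from a $13$-vertex triangulation of $S^3\times S^3$, see \cite{Lu05,Ku23}.

The first general estimate of $\beta_k(M)$ was linear in $n$ \cite{GMP+}. Pat\'ak and Tancer \cite[Theorem 1]{PT19} improved it to
\[
\beta_k(M)\ge\frac{n-2k-1}{k+1},
\]
with denominator $(k+2)/2$ for alternating forms; see also \cite{KS21}. Theorem~\ref{t:skel} removes the denominator at the cost of the term $2q$. Dzhenzher and Skopenkov \cite[Theorem 1.1]{DS22} proved the quadratic estimate
\[
\beta_k(M)\ge\frac{(n-4k-2)^2}{2^k(k+1)^2}\qquad\text{for }n\ge5k+3.
\]
An approach to \eqref{e:K} for piecewise linear (PL) embeddings is given in \cite{Ad18,AP24} and is discussed critically in \cite[\S6]{DS22}. Adiprasito and Hakavuori \cite[Corollary D.8.3]{AH26} prove \eqref{e:K}, even for $\Z_2$-embeddings. This is the strongest earlier estimate known to us. Our proofs do not use it.

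\begin{remark}[Range of the improvement]\label{r:range}
(a) Let $k\ge16$ be a power of two. Then Theorem~\ref{t:gap}.a is strictly stronger than \eqref{e:K} for
\[
2k+6\le n\le3k+1+\log_2k.
\]
Indeed, the lower bound given by \eqref{e:K} is at most $2$ up to $n=3k+3$, and after that it at most doubles when $n$ increases by one.

(b) For fixed $k$ and large $n$ the inequality \eqref{e:K} is stronger than Theorem~\ref{t:skel}, and we do not improve it there. Nor do we improve it when $k+1$ is a power of two. We do not know whether the linear growth in Theorem~\ref{t:gap} is optimal for $n\le3k+3$, or whether $2q$ in Theorem~\ref{t:skel} can be replaced by a term of smaller order.

(c) Small values of $k$ and $\beta_k(M)$ were examined by computer in \cite{PT19}. So we do not claim that the case $k=2$ of Theorem~\ref{t:prod} is new.
\end{remark}

\subsection*{Topological and algebraic parts}

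As in \cite{PT19,DS22}, we first extract a bilinear form from an embedding, and then estimate its rank.

Let $V$ be the vertex set of $\Delta_n^k$. We identify faces of the simplex with subsets of $V$, and write $v\sigma$ for $\{v\}\cup\sigma$. Let $Z$ be the space of $k$-cycles in $\Delta_n^k$. It is spanned by the boundaries $\partial S$ of the $(k+2)$-element sets $S\subset V$.

An \textbf{\emph{$(n,k)$-form}} is an alternating bilinear form $B$ on $Z$ with the following two properties.

(\emph{independence}) $B(z,z')=0$ whenever the cycles $z,z'$ have no common vertices.

(\emph{non-triviality}) For every $(2k+3)$-element set $F\subset V$ and every $v\in V-F$
\[
\sum_{\{\sigma,\tau\}}B\bigl(\partial(v\sigma),\partial(v\tau)\bigr)=1,
\]
where $\{\sigma,\tau\}$ runs over the unordered pairs of disjoint $(k+1)$-element subsets of $F$.

\begin{lemma}[Embedding; proved in \S\ref{s:emb}]\label{l:emb}
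Let $f\colon\Delta_n^k\to M$ be an embedding into a $2k$-manifold. If $k\notin\{1,2,4,8\}$ or $\cap_M$ is alternating, then $B(z,z'):=fz\cap_Mfz'$ is an $(n,k)$-form.
\end{lemma}

\begin{theorem}[Low Rank; proved in \S\ref{s:rank}]\label{t:rank}
Let $n\ge2k+3$. If an $(n,k)$-form has rank $2g$, then $g\ge1$ and
\[
2g\ge n-2k-1-2q(k,g).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:skel}]
The form of Lemma~\ref{l:emb} is pulled back from $H_k(M)$, so its rank is at most $\beta_k(M)$. The rank is even because the form is alternating. It remains to apply Theorem~\ref{t:rank} and to note that $q(k,g)$ is non-decreasing in $g$.
\end{proof}

\section{Improvements, idea of proof and corollaries}\label{s:rem}

\begin{remark}[On almost embeddings and $\Z_2$-embeddings]\label{r:weak}
An \emph{almost embedding} is a continuous map under which disjoint faces have disjoint images. A \emph{$\Z_2$-embedding} is a general position PL map to a PL $2k$-manifold under which any two disjoint $k$-faces cross an even number of times; see \cite[\S2]{DS22} for details.

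We prove Lemma~\ref{l:emb} for both kinds of maps. Hence Theorems~\ref{t:skel} and~\ref{t:gap} hold for both. Theorem~\ref{t:prod} holds for almost embeddings, with the same proof.
\end{remark}

\begin{remark}[Idea of proof and its relation to known proofs]\label{r:idea}
(a) An $(n,k)$-form assigns to every $U\subset V$ a subspace $H_U$ of a symplectic space. Disjoint sets get orthogonal subspaces. Pairs of disjoint non-empty sets are the cells of a sphere $S^{n-1}$ with the antipodal involution. The non-triviality gives a cocycle representing $w^{2k+2}$, where $w$ generates $H^1(\R P^{n-1})$.

We filter the cells $(U,U')$ by $\dim H_U+\dim H_{U'}$. Within one step of the filtration, the cells with $H_U\ne H_{U'}$ can be discarded after multiplying by $w$. What remains comes from equivariant squares of classes of degrees $m\in\{k+1,\ldots,k+g\}$. The action of Steenrod squares then forces $(1+w)^{2m}=1$ in a long range of degrees. This requires $m$ to be divisible by a large power of two.

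(b) The independence and the non-triviality in Lemma~\ref{l:emb} are essentially known, see \cite[Proposition 16]{PT19} and \cite{KS21,DS22}. Lemma~\ref{l:link} is an algebraic form of the higher-dimensional Conway--Gordon--Sachs theorem, cf.~\cite{Ta00}. Labelling pairs by a size and a sign is familiar from proofs of the Kneser conjecture, e.g.~\cite{Ma04}. Cohomology of complementary vertex sets was used by Arnoux and Marin \cite{AM91} to study triangulations with few vertices. Lemma~\ref{l:exp} is standard and underlies the Singer construction \cite{Si80}. The substitution in Lemma~\ref{l:two} is suggested by the Bullett--Macdonald form of the Adem relations \cite{BM82}. The new step is the use of these tools to bound the rank of an $(n,k)$-form.
\end{remark}

\begin{remark}[Corollaries]
The Radon and Helly type results \cite[Theorem 2 and Corollary 3]{PT19} are stated for $r\ge2k+3+(k+1)\beta_k(M)$. Their proofs use only that $\Delta_{r-1}^k$ has no almost embedding into $M$. So for $k\notin\{1,2,4,8\}$ and $\beta_k(M)\ge2$ they also hold for
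\[
r\ge2k+3+\beta_k(M)+2q\bigl(k,\lfloor\beta_k(M)/2\rfloor\bigr).
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Put $\beta:=\beta_k(M)$ and $g:=\lfloor\beta/2\rfloor$.

(a) If $g\ge k$, then $\beta\ge2k\ge(n-2k-1)/2$. If $g<k$, then $\lambda(k+i)=\lambda(i)\le g$ for $1\le i\le g$. So $2q(k,g)\le\beta$, and Theorem~\ref{t:skel} gives $2\beta\ge n-2k-1$.

(b) Let $t$ be the least positive integer such that $2^{j-1}$ divides $k+t$. As $k$ runs over $[2^j,2^{j+1})$, the number $t$ takes each of the values $1,\ldots,2^{j-1}$ twice. So $t>\varepsilon2^{j-1}$ with at most $\varepsilon2^j$ exceptions. Take a non-exceptional $k$.

If $g\ge t$, then $\beta>\varepsilon2^j>\varepsilon k/2$. If $g<t$, then $2q(k,g)\le2^{j-1}\le k/2$, and Theorem~\ref{t:skel} gives $\beta\ge k/2+2$.
\end{proof}

\section{Proof of Lemma~\ref{l:emb} (Embedding)}\label{s:emb}

For a space $A$ with an involution let
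\[
h^*(A):=H^*(S^\infty\times_{\Z_2}A)
\]
be its Borel cohomology. Define $h^*$ of a pair in the same way. For a pointed space, $h^*$ always means cohomology relative to the base point. These are modules over $H^*(\R P^\infty)=\Z_2[w]$.

If the involution is free, then $h^*(A)=H^*(A/\Z_2)$. If the involution permutes the cells of $A$, then an invariant cellular cocycle defines a class in $h^*(A)$, by pulling back to $S^\infty\times A$. On the square of a space we use the involution exchanging the factors.

Let $K:=\Delta_n^k$, and let $f\colon K\to M$ be an almost embedding or a $\Z_2$-embedding. We may assume that $M$ is connected. Using a collar, we may also assume that $fK$ lies in the interior $M^\circ$ of $M$.

The independence holds because the images of vertex-disjoint cycles are disjoint, or cross an even number of times.

\begin{proof}[Proof that $B$ is alternating]
It suffices to consider $k\notin\{1,2,4,8\}$. Since $B$ is symmetric, $z\mapsto B(z,z)$ is linear. So we may assume that $z=\partial S$, which is a $k$-sphere.

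By the Wu formula in the double of $M$, the number $B(z,z)$ is the value on $fz$ of the $k$-th Wu class. The sphere has no cohomology in degrees strictly between $0$ and $k$. Hence this value is the $k$-th Stiefel--Whitney class of the pullback to $S^k$ of the tangent spherical fibration of $M$. If the class is non-zero, then $\Sq^k$ is non-zero on the Thom space of the pullback, which is homotopy equivalent to a sphere with one cell attached. By the Hopf invariant one theorem \cite{Ad60}, this is possible only for $k\in\{1,2,4,8\}$.
\end{proof}

\begin{proof}[Proof of the non-triviality]
Let $D$ be the diagonal of $M^\circ\times M^\circ$. The ordinary cohomology of the pair $(M^\circ\times M^\circ,\,M^\circ\times M^\circ-D)$ vanishes below degree $2k$, and in degree $2k$ is generated by the diagonal class. Hence the diagonal class has a unique lift $\theta$ to $h^{2k}$ of the pair.

Near a point of $D$ the pair looks like $\R^{2k}\times(\R^{2k},\R^{2k}-0)$, with the antipodal involution on the second factor. So $\theta$ restricts at each point of $D$ to the Euler class $w^{2k}$.

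For $k$-faces $\sigma,\tau$ not containing $v$ put
\[
b(\sigma\times\tau):=B\bigl(\partial(v\sigma),\partial(v\tau)\bigr).
\]
Put $b:=0$ on the other $2k$-cells of $K\times K$. Then $b$ is an invariant cocycle. Every cycle $z$ is the sum of $\partial(v\sigma)$ over its faces $\sigma\not\ni v$. Hence $b(z\times z')=B(z,z')$ for all $z,z'\in Z$.

The complex $K$ is homotopy equivalent to a wedge of $k$-spheres. So
\[
h^{2k}(K\times K)\cong\Z_2w^{2k}\oplus\bigl(H^k(K)\otimes H^k(K)\bigr)^{\Z_2}.
\]
The two components of a class are its restriction to a diagonal point and its image in ordinary cohomology. Comparing the components, we obtain
\begin{equation}\label{e:diag}
(f\times f)^*\theta=w^{2k}+[b].
\end{equation}
This formula holds for any map $f\colon K\to M^\circ$.

Take the union of the products of disjoint faces of $K$ contained in $F$, and its quotient by the involution. Each $(2k-1)$-cell of the quotient lies in exactly two $2k$-cells. So the sum $\zeta$ of all its $2k$-cells is a cycle. Evaluate \eqref{e:diag} on $\zeta$.
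\begin{itemize}
\item For an almost embedding the left-hand side gives $0$, because the image of the union misses $D$. For a general position map it gives the parity of the number of crossings between disjoint $k$-faces in $F$. This is $0$ for a $\Z_2$-embedding.
\item The class $w^{2k}$ gives $1$. To see this, apply \eqref{e:diag} to the linear map of $K$ to a large ball in $\R^{2k}$ with vertices on the moment curve. There $b=0$, and two disjoint $k$-faces cross (once) exactly when their vertices alternate. This yields $2k+3$ crossings in $F$, one for each omitted vertex.
\end{itemize}
Thus $b(\zeta)=1$, which is the non-triviality.
\end{proof}

\section{Proof of Theorem~\ref{t:prod} (Product)}\label{s:prod}

The following lemma is also used in \S\ref{s:rank}. Below $S,S'$ always denote $(k+2)$-element subsets of $V$.

\begin{lemma}[Linking]\label{l:link}
Let $B$ be an $(n,k)$-form. Let $C$ be a bilinear form on $Z$ such that $C(z,z')+C(z',z)=B(z,z')$. Put $c(S,S'):=C(\partial S,\partial S')$. Then

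\textup{(a)} $c(S,S')=c(S',S)$ for disjoint $S,S'$;

\textup{(b)} for any $(2k+4)$-element subset of $V$, the sum of $c(S,S')$ over its unordered partitions $\{S,S'\}$ equals $1$.
\end{lemma}

\begin{proof}
Part (a) is the independence. For (b) write the subset as $F\sqcup\{v\}$. Its partitions are $\{F-\tau,\,v\tau\}$, where $\tau\subset F$ has $k+1$ elements. We have $\partial(F-\tau)=\sum_\sigma\partial(v\sigma)$, where $\sigma$ runs over the $(k+1)$-element subsets of $F-\tau$. So the sum in question is
\[
\sum_{(\sigma,\tau)}C\bigl(\partial(v\sigma),\partial(v\tau)\bigr)
=\sum_{\{\sigma,\tau\}}B\bigl(\partial(v\sigma),\partial(v\tau)\bigr)=1.
\]
Here the sums are over the ordered and the unordered pairs of disjoint $k$-faces in $F$, respectively.
\end{proof}

\begin{proof}[Proof of the `if' part of Theorem~\ref{t:prod}.a]
This construction works for every $k$. Send the point of $\Delta_{2k+3}^k$ with barycentric coordinates $x_1,\ldots,x_{2k+4}$ to the pair of points
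\begin{gather*}
(x_1+x_2,\ x_3+x_4,\ \ldots,\ x_{2k+3}+x_{2k+4}),\\
(x_2+x_3,\ x_4+x_5,\ \ldots,\ x_{2k+4}+x_1).
\end{gather*}
At most $k+1$ of the numbers $x_i$ are positive. So both points lie in the boundary of the standard $(k+1)$-simplex, and we obtain a map to $S^k\times S^k$.

If $x$ and $x'$ have the same image, then $x-x'=(t,-t,\ldots,t,-t)$ for some $t$. For $t\ne0$ the point $x$ would have at least $k+2$ positive coordinates. Hence the map is injective.
\end{proof}

\begin{proof}[Proof of the `only if' part of Theorem~\ref{t:prod}.a]
Suppose that $f$ embeds $\Delta_{2k+4}^k$ into $S^k\times S^k$. Orient each sphere $\partial S$, and let $(a_S,b_S)\in\Z^2$ be the integer homology class of its image. Since $k$ is even,
\begin{equation}\label{e:int}
a_Sb_{S'}+a_{S'}b_S=0\qquad\text{for disjoint }S,S'.
\end{equation}
Call a pair $\{S,S'\}$ of disjoint sets \emph{linked} if $a_Sb_{S'}$ is odd. Apply Lemmas~\ref{l:emb} and~\ref{l:link} with $c(S,S')=a_Sb_{S'}\bmod2$. We see that each of the $2k+5$ subsets of $V$ of size $2k+4$ contains an odd number of linked pairs. So the total number of linked pairs is odd.

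Call $S$ \emph{positive} if $a_Sb_S>0$. For a linked pair, \eqref{e:int} gives
\[
(a_Sb_S)(a_{S'}b_{S'})=-(a_Sb_{S'})^2<0.
\]
So exactly one member of the pair is positive. Hence the number of linked pairs is congruent modulo $2$ to
\[
\sum_{S'\text{ positive}}b_{S'}\sum_{S\subset V-S'}a_S.
\]
The set $V-S'$ has $k+3$ elements, so $\sum_{S\subset V-S'}\partial S=0$ modulo $2$. Thus every inner sum is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prod}.b]
Theorem~\ref{t:skel} gives $k\le2\lambda(k+1)$. If $k+1$ is not a power of two, then $k+1\ge3\lambda(k+1)$. These inequalities force $k=2$, which is excluded by part (a).
\end{proof}

\section{Lemmas on equivariant cohomology}\label{s:equi}

Let $\Sq=\sum_i\Sq^i$ be the total Steenrod square. We say that a map $\Psi$ between Borel cohomology modules has \textbf{\emph{weight $t$}} if it is $\Z_2[w]$-linear, raises degrees by $t$, and satisfies
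\[
\Sq\Psi z=(1+w)^t\,\Psi\Sq z.
\]
Equivariant maps of spaces induce maps of weight $0$. Weights add under composition.

Let $T$ be a finite pointed CW complex, and $d\colon T\to T\wedge T$ the diagonal. We give $T$ the trivial involution, so $h^*(T)=\widetilde H^*(T)[w]$. For $u\in\widetilde H^m(T)$ put
\[
\St u:=\sum_{i=0}^m w^{m-i}\Sq^iu.
\]
We use the following classical description of $h^*(T\wedge T)$.

\begin{theorem}[{Steenrod construction; see \cite[Chapters VII, VIII]{SE62}, \cite[\S3]{Mi74}}]\label{t:st}
There are natural maps $P\colon\widetilde H^m(T)\to h^{2m}(T\wedge T)$ with the following properties.

\textup{(a)} The module $h^*(T\wedge T)$ is the direct sum of the kernel of multiplication by $w$ and the free $\Z_2[w]$-module on the classes $Pu$, where $u$ runs over a homogeneous basis of $\widetilde H^*(T)$.

\textup{(b)} $d^*Pu=\St u$.

\textup{(c)} For $u$ of degree $m$, modulo the kernel of multiplication by $w$,
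\[
\Sq Pu\equiv\sum_{i=0}^m(1+w)^{m-i}P\Sq^iu.
\]
\end{theorem}

\begin{lemma}[Expansion]\label{l:exp}
\textup{(a)} Every element of degree $r$ of $\widetilde H^*(T)[w,w^{-1}]$ has a unique expansion
\[
\sum_m w^{r-2m}\St u_m,\qquad u_m\in\widetilde H^m(T).
\]

\textup{(b)} Let $z\in h^r(T\wedge T)$. If the expansion of $d^*z$ has $u_m=0$ for all $m\le r/2$, then $wz=0$.
\end{lemma}

\begin{proof}
(a) The map $\St$ is additive in each degree. For $u$ of degree $m$, the difference $\St u-w^mu$ involves only classes of $T$ of degree greater than $m$. So the classes $u_m$ are determined one by one, in the order of increasing $m$. The process stops because $T$ is finite.

(b) By Theorem~\ref{t:st}.a, the class $z$ is the sum of a class $z_0$ with $wz_0=0$ and of classes $w^{r-2m}Pu$ for distinct basis elements $u$ of degrees $m\le r/2$. Multiplication by $w$ is injective on $h^*(T)$, so $d^*z_0=0$. By Theorem~\ref{t:st}.b, the class $u_m$ is the sum of those basis elements of degree $m$ that occur. So none occur, and $z=z_0$.
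\end{proof}

\begin{lemma}[Power of two]\label{l:two}
Let
\[
\Psi\colon h^*(T\wedge T)\to H^*(\R P^{n-1})=\Z_2[w]/(w^n)
\]
have weight $t$. If $\Psi Pu\ne0$ for a class $u$ of degree $m\ge1$, then
\[
n-1-2m-t\le2\lambda(m).
\]
\end{lemma}

\begin{proof}
Put $e:=n-1-2m-t$. We may assume that $e>0$. Write $\Psi P\Sq^iu=\varepsilon_iw^{2m+2i+t}$, where $\varepsilon_i\in\Z_2$ and $\varepsilon_0=1$.

The map $\Psi$ sends the kernel of multiplication by $w$ to multiples of $w^{n-1}$. Apply $\Sq$ to $\Psi Pu=w^{2m+t}$. By Theorem~\ref{t:st}.c, modulo $w^{n-1}$ we obtain
\[
w^{2m+t}(1+w)^{2m+t}\equiv(1+w)^t\sum_{i=0}^m\varepsilon_i(1+w)^{m-i}w^{2m+2i+t}.
\]
Divide by $w^{2m+t}(1+w)^{m+t}$ in the ring of formal power series:
\[
(1+w)^m\equiv\sum_{i=0}^m\varepsilon_i\left(\frac{w^2}{1+w}\right)^i\pmod{w^e}.
\]
The substitution $w\mapsto w/(1+w)$
\begin{itemize}
\item preserves the ideal $(w^e)$,
\item fixes $w^2/(1+w)$, and
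\item sends $1+w$ to $(1+w)^{-1}$.
\end{itemize}
Hence $(1+w)^m\equiv(1+w)^{-m}$, that is, $(1+w)^{2m}\equiv1\pmod{w^e}$. The lowest term of $(1+w)^{2m}-1$ is $w^{2\lambda(m)}$. Thus $e\le2\lambda(m)$.
\end{proof}

\begin{lemma}[Cutting]\label{l:cut}
Let $A_0\subset A$ be a pair of finite pointed $\Z_2$-CW complexes. Suppose that $A-A_0$ is the union of two disjoint open sets exchanged by the involution. Then

\textup{(a)} multiplication by $w$ is zero on $h^*(A/A_0)$;

\textup{(b)} there is a map $\varphi\colon h^*(A_0)\to h^{*+1}(A)$ of weight $1$ such that $\varphi(z|_{A_0})=wz$ for all $z\in h^*(A)$.
\end{lemma}

\begin{proof}
(a) The space $A/A_0$ is a wedge of two copies of a pointed space, exchanged by the involution. Its Borel cohomology is the reduced ordinary cohomology of one copy, with $w$ acting as zero.

(b) Take an invariant open neighborhood $W$ of $A_0$ with an equivariant strong deformation retraction $\rho\colon W\to A_0$. Take a continuous invariant function $\mu\colon A\to[0,\infty]$ which vanishes exactly on $A_0$ and equals $\infty$ on a neighborhood of $A-W$. Let $s=\pm1$ on the two halves of $A-A_0$, and $s=0$ on $A_0$.

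Let $\Sigma=\R\cup\{\infty\}$ be the circle with base point $\infty$ and involution $x\mapsto-x$. Define an equivariant pointed map
\[
\Theta\colon A\to A_0\wedge\Sigma,\qquad \Theta(x):=\rho(x)\wedge s(x)\mu(x),
\]
sending $A-W$ to the base point. The Thom class $\eta\in h^1(\Sigma)$ satisfies $\Sq\eta=(1+w)\eta$ and restricts to $w$ at the point $0$. By the Cartan formula, the map $\varphi z:=\Theta^*(z\times\eta)$ has weight $1$.

As a map to $A\wedge\Sigma$, the map $\Theta$ is equivariantly homotopic to $x\mapsto x\wedge0$, relative to the base point. Indeed, first deform $\rho$ to the identity. Then replace $\mu$ by $\min\{\mu,a\}$, with $a$ going from $\infty$ to $0$. Hence $\varphi(z|_{A_0})=wz$.
\end{proof}

\section{Proof of Theorem~\ref{t:rank} (Low Rank)}\label{s:rank}

Let $n\ge2k+3$, and let $B$ be an $(n,k)$-form of rank $2g$. The non-triviality gives $g\ge1$. On a first reading one may take $g=1$; then the filtration below has a single step.

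Let $H$ be the quotient of $Z$ by the radical of $B$. This is a symplectic space of dimension $2g$. For $U\subset V$ let $H_U\subset H$ be spanned by the classes of the cycles $\partial S$, $S\subset U$. Then
\begin{itemize}
\item $H_U\subset H_{U'}$ if $U\subset U'$;
\item $H_U=0$ if $|U|\le k+1$;
\item $H_U\perp H_{U'}$ if $U\cap U'=\varnothing$, by the independence.
\end{itemize}

Let $\Delta$ be the whole $n$-simplex. The open cells of $\Delta\times\Delta$ are the pairs $(U,U')$ of non-empty subsets of $V$. The \textbf{\emph{level}} of such a cell is $\dim H_U+\dim H_{U'}$. The level does not increase when we pass to a face. Moreover,
\begin{equation}\label{e:same}
\text{a face of the same level has the same pair }(H_U,H_{U'}).
\end{equation}

Every set of cells $A$ considered below is the difference of two invariant subcomplexes. We identify $A$ with the quotient of these subcomplexes, that is, with the union of its open cells together with a base point at infinity. After subdivision this is a pointed $\Z_2$-CW complex, so $h^*(A)$ is defined. If $A'$ is closed in $A$, then there is an exact sequence
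\begin{equation}\label{e:exact}
h^*(A-A')\longrightarrow h^*(A)\longrightarrow h^*(A').
\end{equation}
We call its maps \emph{extension} and \emph{restriction}. Both have weight $0$.

Fix a linear order on the subspaces of $H$. Consider an invariant set of cells of one level, all having $H_U\ne H_{U'}$. By \eqref{e:same}, the conditions $H_U<H_{U'}$ and $H_U>H_{U'}$ divide it into two relatively open halves exchanged by the involution. This is how the hypothesis of Lemma~\ref{l:cut} is checked below.

Define the following sets of cells, for $\ell\ge2$:
\begin{itemize}
\item $E$ consists of the cells for which $H_U$ and $H_{U'}$ are non-zero and orthogonal;
\item $J\subset E$ consists of the cells for which, in addition, $H_U$ and $H_{U'}$ are both isotropic;
\item $J_\ell\subset J$ consists of the cells of level at least $\ell$;
\item $X$ consists of the cells with $U\cap U'=\varnothing$;
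\item $X_\ell\subset X\cap E$ consists of the cells which lie in $J$ or have level at most $\ell$.
\end{itemize}
The levels of the cells of $E$ lie between $2$ and $2g$, and every line in $H$ is isotropic. Therefore
\[
J_2=J,\qquad J_{2g+1}=\varnothing,\qquad X_2=X\cap J,\qquad X_{2g}=X\cap E.
\]
The sets $J$ and $X_\ell$ are closed in $E$, and $J_\ell$ is open in $J$. The set $X\cap E$ is open in $X$, because orthogonality holds on all of $X$.

The map $(x,x')\mapsto(x-x')/|x-x'|$ identifies $X$ with the sphere $S^{n-1}$ with the antipodal involution. Hence $h^*(X)=\Z_2[w]/(w^n)$.

\begin{lemma}[Filtration]\label{l:filt}
There are maps $\Psi_\ell\colon h^*(J_\ell)\to h^*(X)$ of weight $2g-\ell$, for $2\le\ell\le2g$, such that

\textup{(a)} $\Psi_\ell\bar z=w\Psi_{\ell+1}z$ if $\ell<2g$ and $\bar z\in h^*(J_\ell)$ is the extension of $z\in h^*(J_{\ell+1})$;

\textup{(b)} $\Psi_2z=w^{2k+2g}$ for some $z\in h^{2k+2}(J_2)$.
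\end{lemma}

\begin{proof}
The cells of $X_{\ell+1}-X_\ell$ have level $\ell+1$. They have $H_U\ne H_{U'}$, since a subspace orthogonal to itself is isotropic. So Lemma~\ref{l:cut}.b gives maps $\varphi_\ell\colon h^*(X_\ell)\to h^{*+1}(X_{\ell+1})$.

The set $X\cap J_\ell$ is closed in $J_\ell$. It is also open in $X_\ell$. Indeed, let a cell of $X_\ell$ have a face in $X\cap J_\ell$. Then its level is at least $\ell$. If the level exceeds $\ell$, the cell lies in $J$ by the definition of $X_\ell$. If the level equals $\ell$, the cell lies in $J$ by \eqref{e:same}.

Define $\Psi_\ell$ to be the composition
\[
h^*(J_\ell)\to h^*(X\cap J_\ell)\to h^*(X_\ell)
\xrightarrow{\ \varphi_{2g-1}\cdots\varphi_\ell\ }h^*(X_{2g})\to h^*(X).
\]
Here the first map is restriction, and the second and the last maps are extensions. The weight of $\Psi_\ell$ is $2g-\ell$.

(a) The set $X\cap J_{\ell+1}$ is open both in $X_\ell$ and in $X_{\ell+1}$. So the image of $\bar z$ in $h^*(X_\ell)$ is the restriction of the image $y$ of $z$ in $h^*(X_{\ell+1})$. Now use $\varphi_\ell(y|_{X_\ell})=wy$.

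(b) Since $B$ is alternating, there is a bilinear form $C$ on $H$ such that $C(x,y)+C(y,x)=B(x,y)$. Define a cellular $(2k+2)$-cochain $c$ on $\Delta\times\Delta$ by
\[
c(S,S'):=C(\partial S,\partial S')\qquad\text{for }|S|=|S'|=k+2,
\]
and by zero on the other cells. Then
\begin{itemize}
\item $c$ is a cocycle, since $\sum_{S\subset R}\partial S=0$ for every $(k+3)$-element set $R$;
\item $c$ vanishes on the cells with $H_U=0$ or $H_{U'}=0$;
\item $c$ is invariant on the subcomplex given by $H_U\perp H_{U'}$.
\end{itemize}
So $c$ defines a class $\gamma\in h^{2k+2}(E)$.

The extension of $\gamma|_{X\cap E}$ to $X$ is the class of the cocycle $c|_X$. A $(2k+4)$-element subset of $V$ defines a subcomplex $\R P^{2k+2}\subset X/\Z_2$. By Lemma~\ref{l:link}.b the cocycle takes the value $1$ on its fundamental cycle. Hence the class of $c|_X$ is $w^{2k+2}$.

Put $z:=\gamma|_J$. We have $\varphi_\ell(\gamma|_{X_\ell})=w\gamma|_{X_{\ell+1}}$ for each $\ell$. Therefore $\Psi_2z=w^{2g-2}w^{2k+2}$.
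\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
We may assume that $2k+2g\le n-2$, since otherwise $2g\ge n-2k-1$. Then $w^{2k+2g}\ne0$ in $h^*(X)$, and multiplication by $w$ is injective on $h^{2k+2g}(X)$.

By Lemma~\ref{l:filt}.b there is a largest $\ell\in\{2,\ldots,2g\}$ such that
\[
\Psi_\ell z\ne0\qquad\text{for some }z\in h^{2k+\ell}(J_\ell).
\]
Fix this $\ell$ and such a class $z$. Let $G:=J_\ell-J_{\ell+1}$. This is a closed subset of $J_\ell$.

\smallskip
\emph{Claim. If $y\in h^{2k+\ell}(J_\ell)$ and $wy|_G=0$, then $\Psi_\ell y=0$.}

Indeed, by \eqref{e:exact} the class $wy$ is the extension of some $y'\in h^{2k+\ell+1}(J_{\ell+1})$. If $\ell=2g$, then $wy=0$. If $\ell<2g$, then $w\Psi_\ell y=w\Psi_{\ell+1}y'=0$ by Lemma~\ref{l:filt}.a and the maximality of $\ell$. In both cases $w\Psi_\ell y=0$. The class $\Psi_\ell y$ has degree $2k+2g$, so the Claim follows.

\smallskip
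For a non-zero isotropic subspace $L\subset H$, let $T_L$ be the quotient of the subcomplex $\{U:H_U\subset L\}$ of $\Delta$ by the subcomplex $\{U:H_U\subsetneq L\}$. By \eqref{e:same},
\begin{equation}\label{e:wedge}
G=\bigvee_{(L,L')}T_L\wedge T_{L'},
\end{equation}
where $L,L'$ are non-zero, isotropic and orthogonal, and $\dim L+\dim L'=\ell$. By Lemma~\ref{l:cut}.a, multiplication by $w$ is zero on $h^*$ of the wedge of the terms with $L\ne L'$. If $\ell$ were odd, all terms would be of this kind, and the Claim would give $\Psi_\ell z=0$. So $\ell=2j$, where $1\le j\le g$.

Consider the following subcomplexes of $\Delta$ and their quotient:
\[
Y:=\{U:H_U\text{ is isotropic}\},\quad Y':=\{U\in Y:\dim H_U<j\},\quad T:=Y/Y'.
\]
Since $Y'\supset\Delta_n^k$, we have $\widetilde H^m(T)=0$ for $m\le k$. If $L$ is isotropic and $\dim L=j$, then $T_L$ is a subcomplex of $T$.

There are equivariant pointed maps
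\[
T\xrightarrow{\ \delta\ }J_\ell\xrightarrow{\ \pi\ }T\wedge T\qquad\text{with }\pi\delta=d.
\]
The map $\delta$ is induced by the diagonal of $Y$. The map $\pi$ is induced by the inclusion of the cells of $J$ into $Y\times Y$. It is well defined because a cell of $Y\times Y$ of level less than $2j$, or with a zero subspace, lies in $Y'\times Y\cup Y\times Y'$.

By Lemma~\ref{l:exp}.a we can write
\[
\delta^*z=\sum_{m\ge k+1}w^{2k+2j-2m}\St u_m,\qquad u_m\in\widetilde H^m(T).
\]
Subtract from $z$ the terms with non-negative powers of $w$, by setting
\[
y:=z-\sum_{m=k+1}^{k+j}w^{2k+2j-2m}\,\pi^*Pu_m.
\]
By Theorem~\ref{t:st}.b, the expansion of $\delta^*y$ has only terms with $m>k+j$. The same is true after restriction to $T_L$, for every isotropic $L$ of dimension $j$. On $T_L$ the map $\delta$ is the diagonal $T_L\to T_L\wedge T_L$. So Lemma~\ref{l:exp}.b shows that $wy$ restricts to zero on each term $T_L\wedge T_L$ of \eqref{e:wedge}. It also restricts to zero on the wedge of the other terms. Thus $wy|_G=0$, and the Claim gives $\Psi_\ell y=0$.

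Since $\Psi_\ell z\ne0$, it follows that
\[
\Psi_\ell\pi^*Pu_m\ne0\qquad\text{for some }m\in\{k+1,\ldots,k+j\}.
\]
Therefore
\[
n-1-2k-2g\ \le\ n-1-2m-(2g-2j)\ \le\ 2\lambda(m)\ \le\ 2q(k,g),
\]
where
\begin{itemize}
\item the first inequality holds because $m\le k+j$;
\item the second is Lemma~\ref{l:two} for the map $\Psi_\ell\pi^*$ of weight $2g-2j$;
\item the third holds because $k+1\le m\le k+g$.\qedhere
\end{itemize}
\end{proof}

\noindent\emph{A star indicates a book, a survey or an exposition.}

\end{document}
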